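\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cut}{\mathrm{cut}}
\renewcommand{\d}{\partial}

\title[Plumbings and cut 1-handles]{Plumbings and multiplicative preprojective algebras by cutting 1-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etg\"u and Lekili proved that the Chekanov--Eliashberg DG-algebra of the Legendrian link presenting a plumbing of cotangent bundles of surfaces is quasi-isomorphic to a derived multiplicative preprojective algebra. We give a short proof, valid for every graph, all genera, any field and non-central parameters. We cut the link at the $1$-handles and close the ends with cusps. Up to quasi-isomorphism, this replaces each handle by two base points. The resulting link in $\mathbb{R}^3$ is Legendrian isotopic to a tree of unknots, whose disks are easily listed.
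\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the computation by Etg\"u and Lekili \cite{EL2} of the algebra that governs the wrapped Fukaya category of a $4$-dimensional plumbing. Let $\Gamma$ be a finite connected graph, with loops and multiple edges allowed, and let $\g=(g_v)$ assign a genus to each vertex. The corresponding plumbing of cotangent bundles of surfaces is presented by a Legendrian link $L_{\Gamma,\g}$ in a connected sum of copies of $S^1\times S^2$, with one component $L_v$ for each vertex. Let $\mathscr{B}_{\Gamma,\g}$ be its Chekanov--Eliashberg DG-algebra, in the sense of Ekholm and Ng \cite{EkNg}. This algebra was computed for trees of spheres in \cite{EL1} and in general in \cite{EL2}. The answer is the derived version \cite{BK} of the multiplicative preprojective algebra of Crawley-Boevey and Shaw \cite{CBS}.

The proof in \cite{EL2} has three long steps, all caused by the $1$-handles. First, the infinitely generated algebra inside a handle is reduced to Laurent polynomials, by an explicit homotopy with Catalan coefficients, a Drinfeld quotient and a formality argument. Second, the crossings between bands on their way to the handles are cancelled, in three cases. Third, each vertex of positive genus contributes $12g_v-4$ more crossings, whose differentials are computed and then removed by a sequence of automorphisms.

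We remove the handles before counting any disks. Cutting the link at each handle and closing the ends gives a link in $\mathbb{R}^3$, and one filtration argument shows that the algebra is unchanged up to quasi-isomorphism if the new arcs carry base points. This replaces the first step. The other two are no longer needed: a band with a free end can be retracted, and the knot that produces genus becomes the standard unknot once it is cut.

To state the theorem, fix a field $\K$, a spanning tree $T\subset\Gamma$ and an orientation $a\colon s(a)\to t(a)$ of each edge. At each vertex, order the incoming arrows and order the outgoing arrows, for instance by restricting an order on all arrows. Products are read from right to left and follow these orders. Let $F_v$ be the free group on
\[
t_v,\qquad z_a\quad (a\notin T,\ s(a)=v),\qquad \alpha_{v,i},\ \beta_{v,i}\quad (1\le i\le g_v),
\]
and let $R=\bigoplus_v\K[F_v]$, with $e_v$ the unit of $\K[F_v]$. The \emph{derived multiplicative preprojective algebra} $\mathscr{L}_{\Gamma,\g}$ is obtained from $R$, placed in degree $0$, by freely adjoining
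\begin{itemize}
\item arrows $c_a\colon s(a)\to t(a)$ and $c_a^*\colon t(a)\to s(a)$ of degree $0$, for each arrow $a$;
\item a loop $\zeta_a$ at $s(a)$ of degree $-1$, for each $a\notin T$;
\item a loop $\tau_v$ at $v$ of degree $-1$, for each vertex $v$.
\end{itemize}
Here an arrow $b\colon v\to w$ satisfies $b=e_wbe_v$. The differential is
\begin{equation}\label{eq:L}
\begin{aligned}
\d\zeta_a&=e_{s(a)}+c_a^*c_a-z_a,\\
\d\tau_v&=\prod_{t(a)=v}(e_v+c_ac_a^*)-t_v\prod_{i=1}^{g_v}[\alpha_{v,i},\beta_{v,i}]\prod_{s(a)=v}(e_v+c_a^*c_a),
\end{aligned}
\end{equation}
where $[x,y]=xyx^{-1}y^{-1}$. The link $L_{\Gamma,\g}$ is built from the same choices, and is recalled in Sections \ref{sec:link} and \ref{sec:genuslink}.

\begin{thm}[Etg\"u--Lekili]\label{main}
For every $\Gamma$ and $\g$, there is a quasi-isomorphism of DG-algebras $\mathscr{B}_{\Gamma,\g}\to\mathscr{L}_{\Gamma,\g}$ which fixes each $e_v$ and each $t_v$.
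\end{thm}

From \cite{EL2} we take only the definitions of the link and of the two algebras. Beyond the definitions, the proof uses two classical facts about Legendrian links in $\mathbb{R}^3$: the invariance of Chekanov's algebra, and the fact that connected sum is well defined. Both are stated where they are used.

\begin{rmk}
The closest precedent for the cutting step is the work of An and Bae \cite{AB}. They express the Ekholm--Ng algebra through a Legendrian graph with a vertex at each foot of each handle, and they relate bivalent vertices to base points. An, Bae and Su \cite{ABS} regard the algebra at a bivalent vertex as a resolution of Laurent polynomials, quoting \cite{EL2} for this. B\"acke \cite{Ba} computes the cohomology of such internal algebras in general. Proposition \ref{cut} is a version of these results with a direct proof, modelled on the usual proof that quadratic monomial algebras are Koszul (cf.\ \cite{F}). Its pair of weights $u,-u^{-1}$ is familiar from pinch moves \cite{EHK,CN}. The diagram that we use for a tree of unknots comes from \cite{EL1,EL2}. What we add is the observation that cutting reduces all of Theorem \ref{main} to that diagram.
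\end{rmk}

\begin{rmk}
Karabas and Lee \cite{KL} compute wrapped Fukaya categories of plumbings in all dimensions at least $4$ by another method, and recover the algebras above in dimension $4$. Their argument rests on sectorial descent \cite{GPS} and on homotopy colimits of DG-categories. Passing from it to $\mathscr{B}_{\Gamma,\g}$ also requires the Legendrian surgery formula. None of these is used here.
\end{rmk}

Section \ref{sec:cut} fixes conventions and proves the cutting result. Section \ref{sec:spheres} counts the disks for a tree of unknots and settles the case $\g=0$. Section \ref{sec:genus} adds the genus.

\section{Legendrian DG-algebras in the presence of 1-handles}\label{sec:cut}

All gradings are cohomological. Diagrams are Lagrangian projections unless they are called fronts, and \emph{height} is measured in the Reeb direction.

\subsection{Weighted links in $\mathbb{R}^3$}

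Let $R=\bigoplus_v R_v$ be a finite sum of $\K$-algebras in degree $0$, with units $e_v$. A \emph{weighted link} over $R$ is an oriented Legendrian link $\Lambda\subset\mathbb{R}^3$ with a $\mathbb{Z}$-valued Maslov potential, in which each component has a colour $v$ and finitely many base points, weighted by invertible elements of $R_v$. The \emph{holonomy} of a component is the product of its weights in the order given by the orientation. It is well defined up to conjugacy.

The DG-algebra $CE^*(\Lambda)$ is obtained from $R$ by freely adjoining the crossings, graded by the Maslov potential. Each crossing is an arrow from the colour of its upper strand to the colour of its lower strand. The differential of a crossing $b$ counts immersed disks with convex corners, having a positive corner at $b$ and all other corners negative. A disk contributes the product of the negative corners and weights met counterclockwise along its boundary. A weight is inverted if it is passed against the orientation of $\Lambda$.

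We use the signs of \cite{EkNg}. The sign of a disk is the product of the orientation signs of its corners. These are $+1$, except for the two quadrants on one side of the lower strand at each crossing of even degree.

Recall that no disk meets the unbounded region of the diagram. Also, by Stokes' theorem, $\d b$ involves only crossings whose Reeb chords are shorter than that of $b$.

We need the invariance theorem of \cite{C,ENS} in the following form.

\begin{thm}\label{inv}
Suppose that each component has its own colour $j$ and a single base point of weight $s_j$, where $R_j=\K[s_j^{\pm1}]$. Then the DG-algebras of Legendrian isotopic links, with corresponding Maslov potentials, become isomorphic over $R$ after finitely many stabilisations. A stabilisation freely adjoins two parallel arrows $b,b'$ with $\d b=b'$.
\end{thm}

See \cite[Sec.~2.2]{NRSSZ} for the statement with non-central $s_j$ and the present signs. Compatibility with the idempotents is the invariance of the link grading of \cite{M}.

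\begin{lem}\label{hol}
Let $\Lambda,\Lambda'$ be weighted links over $R$ which are Legendrian isotopic, respecting orientations, colours and Maslov potentials. If corresponding components have conjugate holonomies, then there is a quasi-isomorphism $CE^*(\Lambda)\to CE^*(\Lambda')$ fixing $R$.
\end{lem}

\begin{proof}
Merging adjacent base points and multiplying their weights does not change the differential. Sliding a base point of weight $u$ through a crossing $b$ amounts to the change of generator $b\mapsto u^{\pm1}b$ or $b\mapsto bu^{\pm1}$, as in \cite{NR}. So we may assume that each component has one base point. We may also conjugate its weight, by splitting it into two factors and carrying one of them round the component. Hence we may assume that the weights on $\Lambda$ and $\Lambda'$ agree.

Now apply Theorem \ref{inv}. In the formulas for the isomorphism and its inverse, replace each $s_j$ by the corresponding weight and each idempotent by that of the corresponding colour. This gives an isomorphism between stabilisations of $CE^*(\Lambda)$ and $CE^*(\Lambda')$. Finally, the inclusion of an algebra into a stabilisation and the projection back are quasi-isomorphisms. Indeed, the words containing $b$ or $b'$ span a sum of tensor products, each of which has the contractible complex $\K b\to\K b'$ as a factor.
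\end{proof}

\subsection{Replacing 1-handles by base points}

Let $L=\bigcup_v L_v\subset\#^k(S^1\times S^2)$ be an oriented Legendrian link in the normal form of \cite[Sec.~2.1]{EkNg}. It is given by a tangle in a rectangle, and each $1$-handle has one foot on the left side and one on the right. Assume that each handle is traversed by exactly two strands, oppositely oriented and belonging to the same component. In normal form, strand $1$ has greater height than strand $2$ at both feet. In the diagram it is drawn above strand $2$ at the left foot and below it at the right foot. Assume also that the tangle has a $\mathbb{Z}$-valued Maslov potential which, at each foot, is one greater on strand $1$ than on strand $2$.

In this situation the algebra $CE^*(L)$ of \cite[Secs.~2.3--2.4]{EkNg}, with the conventions of \cite{EL2}, is as follows. Each $L_v$ has colour $v$ and a base point of weight $-t_v$.\footnote{This is the normalisation in the formulas of \cite{EL2}. The variable of \cite{EkNg} is our $-t_v^{-1}$.} To $\bigoplus_v\K[t_v^{\pm1}]$ one freely adjoins the crossings and, for each handle traversed by $L_v$, the following loops at $v$:
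\[
c^0_{12},\qquad c^p_{ij}\quad(p\ge1,\ 1\le i,j\le2).
\]
These \emph{internal generators} satisfy
\begin{equation}\label{eq:int}
|c^p_{ij}|=1-2p+i-j,\qquad
\d c^p_{ij}=\delta_{p1}\delta_{ij}e_v+\sum_{q=0}^p\sum_{r=1}^2(-1)^{r+j}c^{p-q}_{rj}c^q_{ir},
\end{equation}
where $c^0_{ij}=0$ for $i\ge j$. The differential of a crossing counts disks in the rectangle as before, except that a disk may also end between the two strands at a foot. Each such end records $c^0_{12}$ at a left foot and $-c^0_{12}$ at a right foot.

We now define the \emph{cut link} $L^{\cut}\subset\mathbb{R}^3$. At each foot, join the two strands by an arc outside the rectangle, called a \emph{cap}. Choose the caps disjoint, each enclosing a half-disk whose area is the difference in height of its two ends. By the ordering of the strands described above, the caps lift to Legendrian arcs that close up the tangle. In the front, each cap is a single cusp. The orientation, colours and Maslov potential extend over the caps, and there are no new crossings.

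Let $R_v$ be the group algebra of the free group on $t_v$ and on one letter $x_h$ for each handle $h$ traversed by $L_v$. Keep the base points of $L$, and add one on each cap of $h$. Weight these so that passing counterclockwise round the left cap records $x_h$, and passing counterclockwise round the right cap records $-x_h$. The orientation of $L^\cut$ is counterclockwise on exactly one of the two caps. The weights are therefore
\begin{equation}\label{eq:caps}
u_h\ \text{ on the left cap},\qquad -u_h^{-1}\ \text{ on the right cap},\qquad\text{where } u_h\in\{x_h,x_h^{-1}\}.
\end{equation}

\begin{prop}\label{cut}
There is a quasi-isomorphism $\pi\colon CE^*(L)\to CE^*(L^\cut)$ which fixes the $e_v$, the $t_v$ and the crossings.
\end{prop}

\begin{proof}
Write the generator $c^p_{ij}$ of the handle $h$ as a \emph{bracket} $[w]$. Here $w$ is the alternating word in $x_h$ and $x_h^{-1}$ of length $\ell(w)=2p+j-i$ whose rightmost letter is $x_h$ if $i=1$ and $x_h^{-1}$ if $i=2$. Letters inside a bracket are not cancelled. Every nonempty alternating word occurs exactly once, and \eqref{eq:int} becomes
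\[
|[w]|=1-\ell(w),\qquad \d[w]=\delta_{\ell(w),2}\,e_v+\sum_{w=w'w''}(-1)^{\ell(w')}[w'][w''],
\]
with $w'$ and $w''$ nonempty.

Let $\pi$ send $[x_h^{\pm1}]$ to $x_h^{\pm1}$ and all longer brackets to $0$. Then $\pi\d[w]=0$ for all $w$. For $\ell(w)=2$ this is the relation $x_h^{\pm1}x_h^{\mp1}=e_v$, and for $\ell(w)>2$ every term contains a bracket of length at least $2$.

To see that $\pi$ commutes with $\d$ on crossings, take a disk for $L$ and glue a half-disk to each of its ends at the feet. The result is a disk for $L^\cut$. Conversely, the outer side of a cap is the unbounded region. So a disk for $L^\cut$ covers each half-disk by whole sheets having the cap on their boundary, and removing these sheets leaves a disk for $L$. The weights were chosen so that $\pi$ matches the contributions of corresponding disks.

It remains to show that $\pi$ is a quasi-isomorphism. Define the \emph{size} of a monomial additively, ignoring brackets. The letters $t_v^{\pm1}$ have size $0$ and the letters $x_h^{\pm1}$ have size $1$. The size of a crossing $b$ is any positive integer exceeding the sizes of all monomials in $\d b\in CE^*(L)$, chosen by induction on the length of the Reeb chord. Size filters $CE^*(L)$. It also filters $CE^*(L^\cut)$, which has a basis of reduced composable words, and $\pi$ respects the filtrations.

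On the associated graded of $CE^*(L^\cut)$ the differential vanishes. On that of $CE^*(L)$ it only splits brackets in two. The latter complex is thus a direct sum of complexes $C_W$, where $W$ is the word left by erasing the brackets. Call a gap in $W$ \emph{cancelling} if it lies between $x_h$ and $x_h^{-1}$, in either order, for some $h$. A basis element of $C_W$ is specified by deciding, independently for each cancelling gap, whether it lies inside a bracket or between two brackets.

If $W$ has no cancelling gap, then it is reduced, and $\pi$ maps $C_W$ isomorphically to $\K W$. Otherwise $C_W$ maps to zero in the associated graded. In this case fix one cancelling gap. The basis elements that are split at this gap span a subcomplex, and splitting at this gap maps the remaining basis elements bijectively onto them, up to sign. So $C_W$ is the cone of an isomorphism, hence acyclic.

Thus $\pi$ is a quasi-isomorphism on the associated graded. By induction it is one on each filtration level, and therefore on their union.
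\end{proof}

\section{Plumbings of spheres}\label{sec:spheres}

\subsection{The Legendrian link}\label{sec:link}

Detach each arrow $a\notin T$ from its source and give it a new source $\hat a$. This turns $\Gamma$ into a tree $\widehat T$ with the same arrows, in which each $\hat a$ is a leaf. A vertex $v$ of $\Gamma$ has colour $v$, and $\hat a$ has colour $s(a)$.

For each vertex $j$ of $\widehat T$, draw a figure eight $U_j$ with crossing $\tau_j$. Call one of its lobes \emph{outgoing} and the other \emph{incoming}, and orient $U_j$ counterclockwise round the outgoing lobe. For each arrow $a\colon i\to j$ of $\widehat T$, let the outgoing lobe of $U_i$ overlap the incoming lobe of $U_j$ in a bigon, as in Figure \ref{fig:clasp}. Going counterclockwise round a lobe from its crossing, the bigons are to appear in the chosen order. Since $\widehat T$ is a tree, this can be drawn with no further overlaps, and the complement of the union of the lobes is the unbounded region.

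\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.2]
\foreach \x in {0,3.8}{
\begin{scope}[xshift=\x cm]
\draw[thick] (0,0) .. controls (3.2,2.4) and (3.2,-2.4) .. (0,0)
 .. controls (-3.2,2.4) and (-3.2,-2.4) .. (0,0);
\node at (0.4,0) {\tiny $+$};
\node at (-0.4,0) {\tiny $+$};
\end{scope}}
\node at (1.9,0.42) {\tiny $+$};
\node at (1.9,-0.42) {\tiny $+$};
\node at (1.9,0.95) {$c_a$};
\node at (1.9,-0.95) {$c_a^*$};
\node at (0,0.4) {$\tau_j$};
\node at (3.8,0.4) {$\tau_i$};
\node at (-2.8,0) {$U_j$};
\node at (6.6,0) {$U_i$};
\end{tikzpicture}
\caption{The bigon of an arrow $a\colon i\to j$. Outgoing lobes are on the left. The marked quadrants are positive.}
\label{fig:clasp}
\end{figure}

This diagram lifts to a Legendrian link $\Lambda$ in which every bigon is a clasp. Indeed, if the two lobes of each $U_j$ have equal area, then $U_j$ lifts to a standard unknot. The difference in height between the two sides of a bigon changes, from one vertex to the other, by the area of the bigon. Translating the unknots vertically, one at a time along the tree, we can make this difference change sign on every bigon. By Stokes' theorem, both corners of each bigon are then positive, and so are the corners of the two lobes at each $\tau_j$.

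For $a\colon i\to j$, let $c_a$ be the vertex of the bigon at which $U_i$ is the upper strand, and let $c_a^*$ be the other vertex. Since $\widehat T$ is a tree, we can choose the Maslov potential so that $|c_a|=0$ for all $a$.

A \emph{band} is a pair of strands in a standard neighbourhood of a Legendrian arc, disjoint from the rest of the link, whose front in this neighbourhood consists of two graphs over an interval, one above the other. A \emph{band sum} replaces two cusps facing each other in such a neighbourhood by a band. A band that is closed at one end by a cusp can be \emph{retracted} by a Legendrian isotopy, which slides the cusp along the interval.

The link $L_\Gamma=L_{\Gamma,0}$ is obtained from $\Lambda$ as follows. For each $a\notin T$, add a $1$-handle $h_a$ and form the oriented band sum of $U_{s(a)}$ and $U_{\hat a}$ over $h_a$. The band runs from the outgoing lobe of $U_{s(a)}$ to the left foot, and from the right foot to $U_{\hat a}$. On the outgoing lobe of $U_v$, the bands and bigons together appear in the chosen order, followed by the base point of $L_v$. The Maslov potential is extended along the bands.

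This is the graded link of \cite[Sec.~3.1]{EL2}, where $U_{\hat a}$ is called the meridian $m_a$. Particular routes for the bands are specified there, and the diagram is simplified by Reidemeister moves away from the handles. The routes will play no role, and such moves only change the cut link by a Legendrian isotopy.

\begin{lem}\label{cutspheres}
The link $L_\Gamma^\cut$ is Legendrian isotopic to $\Lambda$. If we put $z_a=u_{h_a}$, then $U_{\hat a}$ has holonomy $-z_a^{-1}$ and $U_v$ has holonomy $-t_v\prod_{s(a)=v,\,a\notin T}z_a$.
\end{lem}

\begin{proof}
Cutting divides each band into two bands closed by cusps, and retracting these undoes the band sum. The two weights \eqref{eq:caps} are carried to the points where the band was attached.
\end{proof}

\subsection{Computation of the DG-algebra}

\begin{lem}\label{disks}
Give $\Lambda$ any weighted base points away from the bigons. Then $|\tau_j|=-1$, $|c_a^*|=0$ and $\d c_a=\d c_a^*=0$. After changing the signs of some of the $c_a$, the differential $\d\tau_j$ is a sum of two products, one for each lobe of $U_j$. Each is taken counterclockwise from $\tau_j$ and has the following factors, where $v$ is the colour of $j$:
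\begin{center}
\begin{tabular}{c|cc}
 & bigon of $a$ & base point of weight $u$\\ \hline
outgoing lobe & $e_v+c_a^*c_a$ & $u$\\
incoming lobe & $e_v+c_ac_a^*$ & $u^{-1}$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
A positive corner at $\tau_j$ lies in one of the two lobes, say $D$. Follow the boundary of a disk from this corner, keeping the disk on the left. Corners are left turns, and the unbounded region is never on the left. We travel along the boundary of $D$, and at the first vertex of each bigon there are two options.
\begin{itemize}
\item If we go straight, the bigon is on our left. Turning at its second vertex would make another positive corner, so we go straight again.
\item If we turn, the bigon is on our right. Going straight at its second vertex would put the unbounded region on our left, so we turn again.
\end{itemize}
In both cases we continue along the boundary of $D$. On returning to $\tau_j$, going straight would put the unbounded region on our left, so the boundary closes up. The disks are therefore exactly the lobes with any subset of their bigons removed.

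Removing the bigon of $a$ records $c_a^*c_a$ in the outgoing lobe and $c_ac_a^*$ in the incoming lobe. These two disks occupy opposite quadrants at $c_a$, and also at $c_a^*$. Homogeneity of $\d\tau_j$ gives $|\tau_j|=-1$ and $|c_a^*|=0$. Opposite quadrants at an even crossing have opposite orientation signs, so the two words occur with the same sign, which we absorb into $c_a$. Summing over subsets of bigons gives the stated products. Finally, $\d c_a=\d c_a^*=0$ because the algebra is zero in degree $1$.
\end{proof}

The next statement allows any $\g$, and $R$ is the ring defined in the introduction.

\begin{prop}\label{tree}
Weight $\Lambda$ over $R$ so that the holonomies of $U_{\hat a}$ and $U_v$ are, respectively,
\begin{equation}\label{eq:hol}
-z_a^{-1}\qquad\text{and}\qquad -t_v\prod_{i=1}^{g_v}[\alpha_{v,i},\beta_{v,i}]\prod_{s(a)=v,\ a\notin T}z_a.
\end{equation}
Then there is a quasi-isomorphism $CE^*(\Lambda)\to\mathscr{L}_{\Gamma,\g}$ fixing $R$.
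\end{prop}

\begin{proof}
By Lemma \ref{hol}, we may use any weights with these holonomies. Put $-z_a^{-1}$ on the incoming lobe of $U_{\hat a}$. On the outgoing lobe of $U_v$, put each $z_a$ in the position of the arrow $a$, and put $-t_v\prod_i[\alpha_{v,i},\beta_{v,i}]$ last. Write $\zeta_a=\tau_{\hat a}$.

Lemma \ref{disks} now gives the formulas \eqref{eq:L}, except that $\d\tau_v$ has $z_a$ in place of $e_v+c_a^*c_a$ for each $a\notin T$ with $s(a)=v$. We correct these factors one at a time. If the second term of $\d\tau_v$ is $-pz_aq$, then $p$ and $q$ are cycles of degree $0$. The differential of the new generator $\tau_v-p\zeta_aq$ therefore has the same first term, and has second term $-p(e_v+c_a^*c_a)q$.
\end{proof}

Proposition \ref{cut}, Lemmas \ref{hol} and \ref{cutspheres}, and Proposition \ref{tree} prove Theorem \ref{main} for $\g=0$.

\section{Plumbings of surfaces of arbitrary genus}\label{sec:genus}

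\subsection{The Legendrian link}\label{sec:genuslink}

We describe fronts by words, read in this section from left to right, with the strands numbered from the top. The letters $l_i$, $r_i$ and $\sigma_i$ denote a left cusp, a right cusp and a crossing involving strands $i$ and $i+1$. Gompf's knot \cite{G} presenting the cotangent bundle of the torus is given by the front
\[
G=l_1\sigma_2r_3\sigma_2r_1l_2\sigma_3\sigma_1\sigma_2
\]
shown in Figure \ref{fig:gompf}. It has four ends on each side. The upper pairs are joined over a handle $h$, and the lower pairs over a handle $h'$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\draw (0,3) -- (2.6,3) to[out=0,in=180] (8,0.6);
\draw (0,2.4) -- (2,2.4) to[out=180,in=0] (0.6,3.6) -- (4.2,3.6) to[out=180,in=0] (1.6,0.6) -- (0,0.6);
\draw (8,3) to[out=180,in=0] (3.6,1.2) to[out=0,in=180] (8,0);
\draw (0,0) -- (3.6,0) to[out=0,in=180] (8,2.4);
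\node at (-0.5,2.7) {$h$};
\node at (8.5,2.7) {$h$};
\node at (-0.5,0.3) {$h'$};
\node at (8.5,0.3) {$h'$};
\end{tikzpicture}
\caption{The front $G$.}
\label{fig:gompf}
\end{figure}

As in \cite[Sec.~4.1]{EL2}, the link $L_{\Gamma,\g}$ is obtained from $L_\Gamma$ by $g_v$ successive connected sums of each component $L_v$ with Gompf's knot. Each copy of $G$ lies in a small box, and its four pairs of ends are prolonged by bands to the feet of two new handles. The sums may be made at any points of $L_v$. The next lemma shows in particular that the Maslov potential extends over each box as required in Section \ref{sec:cut}.

\begin{lem}\label{gompf}
Cutting Gompf's knot gives the standard Legendrian unknot. For either orientation and any starting point, the product of the weights on its four caps is $[x,y]$, where $x,y$ is a basis of the free group on $x_h,x_{h'}$.
\end{lem}

\begin{proof}
The cut front is $l_1l_3\,G\,r_1r_1$. We use the planar isotopy $l_1l_3l_1\sim l_1l_1l_3$, the second Reidemeister move $\sigma_1\sigma_2r_1\sim r_2$, and the first Reidemeister move, which deletes $l_i\sigma_{i\pm1}r_i$. They give
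\[
l_1l_3\,G\,r_1r_1\ \sim\ l_1l_1(l_3\sigma_2r_3)\sigma_2r_1(l_2\sigma_3r_2)r_1\ \sim\ l_1(l_1\sigma_2r_1)r_1\ \sim\ l_1r_1.
\]
Following the cut knot from the top left end of $G$, we meet the right cap of $h'$, the right cap of $h$, the left cap of $h'$ and the left cap of $h$. The two handles alternate, and by \eqref{eq:caps} the weights on the caps of one handle are inverse to each other up to a minus sign. The two minus signs cancel, leaving a commutator of the stated form.
\end{proof}

\subsection{Computation of the DG-algebra}

We use the following fact \cite{EH}. Up to Legendrian isotopy, the connected sum of a given link component with an oriented Legendrian knot depends only on the Legendrian isotopy class of that knot, and summing with the standard unknot changes nothing.

\begin{proof}[Proof of Theorem \ref{main}]
Cut $L_{\Gamma,\g}$ and retract the bands that led to the handles. What remains is $\Lambda$, with each $U_v$ summed with $g_v$ copies of the cut Gompf knot. By Lemma \ref{gompf}, this link is Legendrian isotopic to $\Lambda$.

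The holonomies are those of Lemma \ref{cutspheres}, except that each connected sum inserts a commutator $[x,y]$ of two new free generators somewhere in the word following $-t_v$. If that word was $pq$ before the insertion, it becomes
\[
p\,[x,y]\,q=[pxp^{-1},pyp^{-1}]\,pq.
\]
Since $p$ involves neither $x$ nor $y$, replacing $x,y$ by $pxp^{-1},pyp^{-1}$ is a change of free basis that fixes all earlier generators. By induction, the free group on $t_v$ and the letters $x_h$ of colour $v$ has a basis $t_v,z_a,\alpha_{v,i},\beta_{v,i}$ in which the holonomies are \eqref{eq:hol}. This identifies the coefficient ring of the cut link with $R$.

Proposition \ref{cut}, Lemma \ref{hol} and Proposition \ref{tree} now give quasi-isomorphisms
\[
\mathscr{B}_{\Gamma,\g}=CE^*(L_{\Gamma,\g})\longrightarrow CE^*(L_{\Gamma,\g}^\cut)\longrightarrow CE^*(\Lambda)\longrightarrow\mathscr{L}_{\Gamma,\g},
\]
each of which fixes the $e_v$ and the $t_v$.
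\end{proof}

\begin{rmk}
Theorem \ref{inv} holds over $\mathbb{Z}$, and no other step involves division. The same proof therefore works for any commutative coefficient ring $\K$.
\end{rmk}

\end{document}
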